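\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\begin{document}

\title{Avoidability of infinite sets in strictly convex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
N.~Frankl, P.~Geh\'er, A.~Sagdeev and G.~T\'oth \cite{FGST} conjectured
that, given an infinite subset $M$ of a finite dimensional strictly
convex normed space, the space can be split into two parts neither of
which contains an isometric copy of $M$. We decide this conjecture in
every dimension.

It is true in the plane. It is also true, in all dimensions, for the
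$\ell_p$-norms with $1<p<\infty$ and for analytic norms. In contrast, it
is false in each dimension $n\geq 3$, even for smooth norms arbitrarily
close to the Euclidean one, and a countable configuration witnesses the
failure.
\end{abstract}

\section{Introduction and basic notions}

A subset $M$ of a normed space $X:=(\R^n,\|\cdot\|)$ is {\em avoidable}
if $X$ has a colouring with two colours in which no copy of $M$ is
monochromatic. A {\em copy} is the image of $M$ under a distance
preserving map into $X$; this map need not extend to $X$. The set $M$ is
{\em strongly avoidable} if $X$ has a colouring by $\N:=\{1,2,\dots\}$ in
which every copy of $M$ receives every colour. Both properties pass to
supersets, and the second implies the first.

The subject goes back to Erd\H os, Graham, Montgomery, Rothschild,
Spencer and Straus, who proved that infinite subsets of a Euclidean space
are strongly avoidable \cite[Theorem 19]{EGMRSS}. Other norms behave
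differently. Frankl, Kupavskii and Sagdeev \cite{FKS} found geometric
progressions which cannot be avoided with fewer than $n+1$ colours in
$\ell_\infty^n$. Frankl, Geh\'er, Sagdeev and T\'oth \cite{FGST} found an
infinite unavoidable set in every polygonal plane, and proved that
infinite subsets of $\ell_p^2$ are strongly avoidable for $1<p<\infty$.
The unavoidable examples all use segments on the unit sphere. It is
conjectured in \cite{FGST} that if there is no such segment, that is, if
the norm is {\em strictly convex}, then every infinite set is avoidable
(Section 4 there) and even strongly avoidable (Section 2 there).

We will prove that both forms of the conjecture hold exactly in the
dimensions $n\leq 2$. We will also extend the theorem on $\ell_p^2$ to
all dimensions.

\subsection{Spheres and definable sets}\label{facts}

We write $S(b,r)$ for the sphere of centre $b$ and radius $r>0$, and
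$|x|$, $\langle x,y\rangle$ for the Euclidean norm and scalar product. A
norm is {\em smooth} if it is differentiable away from $0$, and
{\em analytic} if it is real analytic away from $0$. {\em Definable}
means definable with parameters in $\R_{\mathrm{an},\exp}$; analytic
norms and $\ell_p$-norms are definable. The following facts are needed
in Section~\ref{positive} only.

\begin{enumerate}
\item\label{circles} In a strictly convex plane, two circles with
distinct centres have at most two common points (see \cite{MSW}).

\item\label{cells} The structure $\R_{\mathrm{an},\exp}$ is o-minimal and
has analytic cell decomposition \cite{DM}. Thus, given finitely many
definable subsets of $\R^m\times\R^n$, there is a finite partition into
analytic cells of which each given set is a union. The non-empty fibres
of such a cell over $\R^m$ are analytic cells of a common dimension $d$.
They are analytic submanifolds of $\R^n$, analytically diffeomorphic to
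$\R^d$.

\item\label{omin} A definable set has finitely many isolated points. A
definable subset of a $d$-dimensional cell with empty interior in that
cell has dimension less than $d$. A point in the closure of a definable
set is the limit of a continuous definable curve in the set, and near
that end each coordinate of the curve is constant or strictly monotone
(see \cite{vdD}).
\end{enumerate}

\subsection{Avoidable and unavoidable sets}

Our results are as follows.

\smallskip
\noindent $\bullet$ Every infinite subset of a strictly convex plane is
strongly avoidable (Theorem~\ref{thm:positive}).

\smallskip
\noindent $\bullet$ The same holds in $\ell_p^n$, for all $n$ and
$1<p<\infty$, and for all analytic norms (Theorem~\ref{thm:positive}).

\smallskip
\noindent $\bullet$ For each $n\geq3$, some smooth strictly convex norm
on $\R^n$ admits an infinite unavoidable set
(Theorem~\ref{thm:negative}).

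\smallskip
The positive results use a transfinite induction of the kind introduced
by Miller \cite{Miller} and by Erd\H os and Hajnal \cite{EH}. For the
negative result we borrow from \cite{FKS,FGST} the plan of finding a
monochromatic final segment of a sequence and then lengthening it one
term at a time. Since segments are not available, we build the norm and
the configuration together. Defining a strictly convex norm by putting
a finite set of differences in convex position is a familiar device,
see for example \cite{SV}. Here infinitely many exact conditions must be
kept in convex position.

\section{Planes, $\ell_p$-spaces and analytic norms}\label{positive}

Fix a map $\pi:\N\to\N$ taking each value infinitely often. Unbounded
sets are handled by colouring concentric rings. This argument was used
by Delhomm\'e, Laflamme, Pouzet and Sauer \cite{DLPS} to divide unbounded
metric spaces, and the form below is \cite[Proposition 1]{FGST}.

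\begin{lem}\label{lem:rings}
Every unbounded subset $M$ of $X$ is strongly avoidable.
\end{lem}

\begin{proof}
Fix $m_0\in M$ and $R_0:=1$. Choose $m_i\in M$ with
$\|m_i-m_0\|>2R_{i-1}$ and set $R_i:=R_{i-1}+\|m_i-m_0\|$. Give the ring
$\{x: R_{i-1}<\|x\|\leq R_i\}$ the colour $\pi(i)$, and the unit ball any
colour. If $f:M\to X$ preserves distances, then $f(m_i)$ lies in the
$i$-th ring as soon as $R_{i-1}\geq\|f(m_0)\|$.
\end{proof}

A finite set $B$ {\em isolates} a point $a$ if $a$ is an isolated point
of
\[
\{x: \|x-b\|=\|a-b\| \text{ for all } b\in B\}.
\]
Every finite superset of $B$ then isolates $a$.

\begin{defin}
The space $X$ is {\em tame} if:
\begin{enumerate}
\item[(T1)] each intersection of finitely many spheres has finitely many
isolated points;
\item[(T2)] each convergent sequence of distinct points has a finite set
of terms which isolates the limit and infinitely many terms.
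\end{enumerate}
\end{defin}

\begin{lem}\label{lem:cofinite}
In a tame space, each convergent sequence of distinct points has a finite
set of terms which isolates the limit and all but finitely many terms.
\end{lem}

\begin{proof}
By (T2), long initial segments isolate the limit. If every initial
segment failed to isolate infinitely many terms, we could extract a
subsequence in which no term is isolated by the preceding ones. That
subsequence would violate (T2).
\end{proof}

\begin{proposition}\label{prop:tame}
Every infinite subset $M$ of a tame space is strongly avoidable.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rings}, and by passing to a subset, we may suppose that
$M$ consists of a sequence $m_i\to m_\infty$ with $\|m_i-m_\infty\|$
strictly decreasing. Set $r_{ij}:=\|m_i-m_j\|$ for distinct
$i,j\leq\infty$. A {\em realization} is a family $(y_i)_{i\leq\infty}$
with these mutual distances. A copy of $M$, together with its limit, is a
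realization.

Call $A\subseteq X$ {\em saturated} if it contains the isolated points of
each finite intersection of spheres with centres in $A$ and radii among
the $r_{ij}$. Unions of chains of saturated sets are saturated, and every
infinite set lies in a saturated set of the same cardinality.

\smallskip
{\bf Claim.} For each saturated $A$ there is a map $\iota:A\to\N$ such
that, in every realization, $\iota(y_i)=i$ for all but finitely many of
the $i$ with $y_i\in A$.

\smallskip
Suppose first that $A$ is countable. A {\em task} is a family
$\sigma=(b_i)_{i\in I}$ of points of $A$, where
$I\subseteq\N\cup\{\infty\}$ is finite and contains $\infty$. For
$j\notin I$ let $F_j(\sigma)$ be the set of isolated points of
$\bigcap_{i\in I}S(b_i,r_{ij})$. These sets are finite and pairwise
disjoint, and their union $F(\sigma)$ has no accumulation point other
than $b_\infty$. Enumerate the tasks. If $\sigma$ is the first task with
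$x\in F(\sigma)$, let $\iota(x)$ be the $j$ with $x\in F_j(\sigma)$. If
there is no such task let $\iota(x):=1$.

Two tasks with the same $b_\infty$ propose the same value at each common
point, since $r_{j\infty}$ determines $j$. If $\sigma$ and $\sigma'$ have
different $b_\infty$, then $F(\sigma)\cap F(\sigma')$ is finite. Hence,
for every task, $\iota=j$ on $F_j(\sigma)$ for all large $j$. Now let a
realization have infinitely many terms in $A$, and apply
Lemma~\ref{lem:cofinite} to these terms. We get $y_\infty\in A$, and a
task $\sigma$ such that $y_j\in F_j(\sigma)$ for all but finitely many of
them. This settles the countable case.

For uncountable $A$ we use induction on the cardinality. Write $A$ as
the union of a continuous well-ordered chain of smaller saturated sets
$A_\alpha$, with $A_0=\emptyset$. On the layer
$A_{\alpha+1}\setminus A_\alpha$ use the map obtained for
$A_{\alpha+1}$. A realization meets only finitely many layers. Otherwise
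it would have a subsequence lying in strictly increasing layers, and by
saturation no term of this subsequence would be isolated by the
preceding ones, contrary to (T2). Each layer contributes finitely many
exceptions, which proves the Claim.

Taking $A:=X$, the colouring $\pi\circ\iota$ is as required.
\end{proof}

\begin{lem}\label{lem:analytic}
If the norm is analytic, or is an $\ell_p$-norm with $p>1$ not an
integer, then $X$ is tame.
\end{lem}

\begin{proof}
Condition (T1) follows from Point~\ref{omin} of Section~\ref{facts}. For
$a\neq a'$ put $h_{a,a'}(x):=\|x-a\|^p-\|x-a'\|^p$, with $p:=1$ in the
analytic case. Call an analytic cell $Y\subseteq\R^n$ {\em regular} if
each coordinate function on $Y$ is constant or has a nowhere vanishing
differential.

\smallskip
{\bf Claim 1.} If $h:=h_{a,a'}$ vanishes on a non-empty open subset $O$
of a regular cell $Y$, then it vanishes on $Y$.

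\smallskip
In the analytic case, $h$ is analytic near each of its zeros, because
$h(a)$ and $h(a')$ are non-zero. So the interior of its zero set in the
connected manifold $Y$ is closed.

In the other case identify $Y$ with $\R^d$; we may suppose $d\geq1$.
Then $h$ is a constant plus a sum of terms $\pm|f|^p$, each $f$ being
analytic without critical points. Pick $x_0\in O$ at which no $f$
vanishes. By Sard's theorem, almost every line through $x_0$ is
transversal to all the hypersurfaces $f=0$; for $d=1$ this is automatic.
On such a line, near any parameter $t_0$, we have
$h=|t-t_0|^pA(t)+B(t)$ with $A$ and $B$ analytic. Suppose that $h$
vanishes on one side of $t_0$. As $p$ is not an integer, a comparison of
orders of vanishing gives $A=B=0$ near $t_0$. Thus $h$ vanishes on the
whole line, and on $Y$ by continuity.

\smallskip
Let $(y_j)$ be a convergent sequence of distinct points. A definable
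family $(Y_t)$ of subsets of $\R^n$ {\em catches} a sequence if each
finite set of terms lies in some $Y_t$. Let $d$ be least such that some
subsequence is caught by a family of sets of dimension at most $d$.

\smallskip
{\bf Claim 2.} Some subsequence is caught by a definable family of
regular cells of dimension $d$.

\smallskip
Suppose that $(Y_t)$ catches $(y_j)$, and split $\{(t,x):x\in Y_t\}$ into
finitely many definable pieces. Then one piece catches a subsequence.
Indeed, pick $t_k$ with $y_1,\dots,y_k\in Y_{t_k}$. After a diagonal
extraction in $k$, the piece containing $(t_k,y_i)$ is eventually
constant for each $i$, and infinitely many $i$ get the same piece.

By Point~\ref{cells} we may therefore suppose that our family of
dimension at most $d$ consists of the fibres of one analytic cell.
Decompose this cell again, compatibly with the $n$ definable sets of
pairs $(t,x)$ at which the differential of a given coordinate on $Y_t$
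vanishes. One of the new cells catches a subsequence. By the minimality
of $d$ its fibres have dimension $d$, so they are open in the former
fibres. Being connected, they are regular. This proves Claim 2.

\smallskip
Pass to this subsequence and this family. Consider the definable family
of the sets $\{x\in Y_t: h_{a,a'}(x)=0\}$, for those $(t,a,a')$ such that
$h_{a,a'}$ is not identically zero on $Y_t$. By Claim 1 they have
dimension less than $d$. So there is a $k$ such that none of them
contains $y_1,\dots,y_k$. If $h_{a,a'}$ vanishes at these $k$ points, it
therefore vanishes on each $Y_t$ containing them, hence at all the $y_j$
and at their limit. Since $h_{a,a'}(a)\neq0$, the set
$\{y_1,\dots,y_k\}$ isolates each $y_j$ and the limit.
\end{proof}

\begin{lem}\label{lem:odd}
If $p\geq3$ is an odd integer, then $\ell_p^n$ is tame.
\end{lem}

\begin{proof}
Again only (T2) needs proof. Translate, reflect coordinates and pass to a
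subsequence, so that $y_j\to0$, the coordinates in a set $L$ are positive
and strictly decreasing, and the others are zero. For $x,a\in\R^L$ write
$x>a$ if $x_l>a_l$ for all $l\in L$. Let $V\subseteq\R^L$ be the common
zero set of the polynomials of degree at most $p$ which vanish at all the
$y_j$. By finite dimensionality there is a $k$ such that each polynomial
of degree at most $p$ vanishing at $y_1,\dots,y_k$ vanishes on $V$.

Call $a\in V$ {\em good} if it lies in the closure of $\{x\in V:x>a\}$.
The point $0$ is good, and so are all but finitely many $y_j$. Otherwise
Point~\ref{omin} gives a curve tending to $0$ and made of points $a>0$ of
$V$ which are not good. Near $0$ all its coordinates are strictly
monotone in the same sense, so its points there are good, a
contradiction.

Let $a$ be $0$, or a good $y_j$ with $j>k$. Let $a'$ have the same
distances as $a$ to $y_1,\dots,y_k$, and be so close to $a$ that
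$a'_l<(y_k)_l$ for $l\in L$. The polynomial
\[
g(x):=\sum_{l\in L}\bigl((x_l-a'_l)^p-(x_l-a_l)^p\bigr)
+\sum_{l\notin L}|a'_l|^p
\]
vanishes at $y_1,\dots,y_k$, hence on $V$. Put $\delta:=a-a'$. There are
arbitrarily small $s>0$ with $a+s\in V$, and for them
\[
0=g(a+s)-g(a)=\sum_{l\in L}\bigl((s_l+\delta_l)^p-s_l^p-\delta_l^p\bigr).
\]
A summand is zero if $\delta_l=0$. If $\delta_l\neq0$ it equals
$p\delta_l^{p-1}s_l+O(s_l^2)$, which is positive for small $s$. So
$\delta_l=0$ for all $l\in L$, and $g(a)=0$ gives $a'=a$.
\end{proof}

\begin{thm}\label{thm:positive}
Let $X$ be a strictly convex plane, or $\ell_p^n$ with $1<p<\infty$, or
$\R^n$ with an analytic norm. Then every infinite subset of $X$ is
strongly avoidable.
\end{thm}

\begin{proof}
A strictly convex plane is tame by Point~\ref{circles} of
Section~\ref{facts}. The $\ell_p$-norm is analytic for even $p$, so the
other spaces are tame by Lemmas~\ref{lem:analytic} and~\ref{lem:odd}.
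Apply Proposition~\ref{prop:tame}.
\end{proof}

\section{Norms with prescribed contacts}

\begin{defin}
A {\em contact} is a pair $(u,\phi)$, where $u\in\R^3$ and $\phi$ is a
linear form with $\phi(u)=1$. It is identified with $(-u,-\phi)$, and the
space of contacts carries the quotient metric. Contacts $(u,\phi)$ and
$(u',\phi')$ are {\em compatible} if $|\phi(u')|<1$ and $|\phi'(u)|<1$. A
set of contacts is {\em convex} if any two distinct members are
compatible.
\end{defin}

The {\em Euclidean contacts} $(u,\langle u,\cdot\rangle)$, $|u|=1$, form
a convex set. For two nearby pairs, compatibility amounts to
$\phi(u')<1$ and $\phi'(u)<1$. Since compatibility is an open condition,
we have:
\begin{enumerate}
\item[$(*)$] If each member of a finite convex set is replaced by a
convex set of contacts sufficiently close to it, the result is convex.
\end{enumerate}

\begin{lem}\label{lem:norm}
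Let $J$ be a compact convex set of contacts whose vectors span $\R^3$ and
whose forms span the dual. Let $N_-(x):=\max_{(u,\phi)\in J}|\phi(x)|$,
and let $N_+$ be the norm whose unit ball $Q$ is the convex hull of the
vectors $\pm u$. There is a smooth strictly convex norm $N$ with
$N_-\leq N\leq N_+$. In particular $N(u)=1$ for all $(u,\phi)\in J$.
\end{lem}

\begin{proof}
For $(u,\phi)\in J$ we have $|\phi|\leq1$ on $Q$, with equality only at
$\pm u$. Thus $N_-\leq N_+$. The set $\mathcal N$ of norms between them
is compact and closed under convex combinations.

Let $x,y$ be linearly independent. We find $N\in\mathcal N$ with
$N(x+y)<N(x)+N(y)$. If $N_+$ does not do, then $(x+y)/N_+(x+y)$ is
interior to a segment of $Q$, whence $N_-(x+y)<N_+(x+y)$. Choose a form
$\psi$ with $\max_Q|\psi|<1$ and $\psi(x+y)>N_-(x+y)$, then a small form
$\chi$ with $\chi(x)=-\chi(y)>0$. The norm
$N:=\max\{N_-,|\psi+\chi|,|\psi-\chi|\}$ belongs to $\mathcal N$, and
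\[
N(x)+N(y)\geq\psi(x+y)+2\chi(x)>N(x+y).
\]

Each such norm works on an open set of pairs $(x,y)$, so countably many
suffice for all pairs. A convex combination of these with positive
weights is strictly convex. Mixing other members with it shows that the
strictly convex norms are dense in $\mathcal N$. They form a $G_\delta$
set, as in \cite{Klee}. Duality maps $\mathcal N$ homeomorphically onto
the corresponding set for the contacts $(\phi,u)$, and a norm is smooth
when its dual is strictly convex. So the smooth norms also contain a
dense $G_\delta$ subset of $\mathcal N$. Baire's theorem concludes.
\end{proof}

\section{An unavoidable set in dimension three}

Throughout this section we use the unit vectors
\[
e:=(0,0,1),\quad h_i:=(\cos\tfrac{2\pi i}{3},\sin\tfrac{2\pi i}{3},0),
\quad \nu_i:=e\times h_i\qquad(i=0,1,2),
\]
and the set $D:=\{e,-e,h_0,h_1,h_2\}$. Note that
\begin{equation}\label{eq:vectors}
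h_0+h_1+h_2=\nu_0+\nu_1+\nu_2=0,\qquad \nu_1-\nu_0=\sqrt3\,h_2 .
\end{equation}

\subsection{Patterns}

We first describe the combinatorics. Vertices are formal objects; they
will receive positions in $\R^3$, not necessarily distinct. Let
$0\leq k\leq\omega$. Put $I_k:=\{1,\dots,k,\infty\}$ for finite $k$, and
$I_\omega:=\N\cup\{\infty\}$. For a finite $s\leq k$, a {\em head of
length $s$} is a sequence of vertices $(y_1,\dots,y_s)$, and a {\em tail
of level $s$} is a sequence of vertices $(y_j: j\in I_k,\ j>s)$.

A {\em cluster of level $s\geq1$} is a tail of level $s$, made of new
vertices, which is {\em attached} to a head $H$ of length $s-1$, or to
one or two tails $Y$ of level $s$. Each vertex $a$ of the cluster is a
{\em candidate} for the index $s$. It supplies the {\em extension} $Ha$,
a head of length $s$, or $aY$, a tail of level $s-1$.

For finite $k$ there are two more kinds of objects, each consisting of
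one vertex regarded as a tail of level $k$. A {\em root} is attached to
nothing. A {\em bud} is attached to a head of length $k$ and is a
candidate for the index $\infty$. We count buds among the clusters.

A {\em gadget} on a tail $Y_0$ of level $s\geq1$ consists of clusters
$Y_1,\dots,Y_m,Z$ of level $s$, with $m\in\{5,6\}$. Each $Y_l$ is
attached to $Y_{l-1}$, and $Z$ is attached to both $Y_{m-5}$ and $Y_m$.

\begin{defin}
For a tail $Y$ of level $0$ let $\cR(Y)$ be empty. For a tail $Y$ of
positive level, $\cR(Y)$ consists of a gadget on $Y$ and of an $\cR(Y')$
for each extension $Y'$ supplied by a vertex of this gadget.

For a head $H$ of length less than $k$, $\cS(H)$ consists of a cluster
$C$ attached to $H$, of an $\cR(C)$, and of an $\cS(Ha)$ for each vertex
$a$ of $C$. For $H$ of length $k$, it consists of a bud $b$ attached to
$H$ and of an $\cR(b)$.

An {\em $\omega$-pattern} is an $\cS(\emptyset)$ with $k=\omega$. For
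finite $k$, a {\em $k$-pattern} consists of an $\cS(\emptyset)$ and, for
each $g\in D$, of a root $o_g$ with an $\cR(o_g)$. Its {\em permanent
part} is $\cS(\emptyset)$ without the buds $b$ and the $\cR(b)$.
\end{defin}

A $k$-pattern is finite for finite $k$, and an $\omega$-pattern is
countable.

\begin{lem}\label{lem:ramsey}
Let an $\omega$-pattern be placed in a normed space, and let $P$ be the
set of positions. Suppose that there are numbers $r_{ij}>0$ such that
$\|y_i-y_j\|=r_{ij}$, for $i<j$, in all its heads and tails. Then there
is an infinite $M\subseteq P$ such that every colouring of $P$ with two
colours has a monochromatic copy of $M$.
\end{lem}

\begin{proof}
Extend the empty head indefinitely, and let $M$ be the resulting set. All
sets obtained in this way are copies of $M$, and each tail of level $0$
contains a copy.

Colour $P$ red and blue. If each cluster attached to a head has a red
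vertex, we obtain a red copy. Otherwise some such cluster $C$ is a blue
tail, and $\cR(C)$ belongs to the pattern. By induction on the level, it
is enough to show that a gadget on a monochromatic tail $Y_0$ supplies a
monochromatic extension. Suppose not. Then, successively, each $Y_l$ is
monochromatic of the colour opposite to that of $Y_{l-1}$. So $Y_{m-5}$
and $Y_m$ have different colours, and any vertex of $Z$ has the colour of
one of them, a contradiction.
\end{proof}

\subsection{Schemes}

Fix a finite set $J_*$ of Euclidean contacts containing those of
$D\cup\{\nu_2\}$. Let $k$ be finite. Consider a finite list of roots and
clusters, each cluster being attached to heads or tails made of vertices
of earlier members. We equip it with the following data.

\begin{enumerate}
\item Numbers $r_{ij}=r_{ji}>0$ for distinct $i,j\in I_k$, and numbers
$c_1,\dots,c_k$.
\item A position in $\R^3$ for each vertex, denoted by the same letter.
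\item For each cluster $(a_j)$, a vector $w$, its {\em direction}, a
vector $z$, and numbers $\eta_j$, strictly decreasing in $j$, with
$\eta_\infty=0$. A bud has one more vector $v$.
\end{enumerate}
The direction of the root $o_g$ is $g$, and the direction of an extension
$aY$ is that of $Y$.

A cluster has {\em edges}. Each edge has a vector $U$, a {\em length} $r$
and a {\em tangent} $\tau$.

\smallskip
\noindent $\bullet$ The {\em internal} edges are the $a_i-a_j$ with
$i<j$, of type $\{i,j\}$, and the vector $w$. Their tangent is $z$.

\smallskip
\noindent $\bullet$ The {\em external} edges at $a_j$ are the $a_j-y_i$,
where $y_i$ is a term of a head or tail to which the cluster is attached.
Such an edge has type $\{i,s\}$, where $s$ is the index for which $a_j$
is a candidate. For a bud, $v$ is also an external edge at $a_\infty$.
The tangent of an external edge at $a_j$ is $w+\eta_jz$.

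\smallskip
An edge of type $\{i,j\}$ has length $r_{ij}$. The edges $w$ and $v$,
called {\em free}, have length $1$.

Some edges also have a {\em guide} $g$ with a {\em value} $c$. An edge of
type $\{i,\infty\}$ has value $c_i$. Its guide is $w$ if it is internal,
$v$ if it is an external edge of a bud, and the direction of $Y$ if it is
$a_j-y_\infty$ with $y_\infty$ the last term of a tail $Y$. The edge $w$
of a bud has guide $e$ and value $0$. No other edge has a guide.

\begin{defin}
These data, together with a linear form $\phi$ for each edge, are a
{\em $k$-scheme} if the following conditions hold.
\begin{enumerate}
\item[(S1)] For each edge, $\phi(U)=r$, $\phi(\tau)=0$ and, if there is a
guide, $\phi(g)=c$. The two or three vectors $U,\tau,g$ are linearly
independent.
\item[(S2)] $\phi(w)>0$ for internal edges and $\phi(z)<0$ for external
edges.
\item[(S3)] The contacts $(U/r,\phi)$ of the edges, together with $J_*$,
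form a convex set. Distinct edges of one cluster have distinct contacts.
\end{enumerate}
A cluster is {\em private} if none of its contacts belongs to $J_*$ or to
an edge of another cluster. The scheme is {\em complete} if its list is a
$k$-pattern.
\end{defin}

The tangents allow a cluster to slide, and the guides allow a new index
to be inserted. We will repeatedly use a consequence of the independence
in (S1): after a small change of the vectors and numbers of an edge, a
small change of $\phi$ restores (S1), and (S2) persists.

\begin{lem}\label{lem:separate}
Every scheme has arbitrarily small perturbations, with the same $r_{ij}$
and $c_i$, which are schemes all of whose clusters are private.
\end{lem}

\begin{proof}
We treat the clusters from the last to the first. Suppose that those
after $C$ are private. For a small $\epsilon>0$ replace the data of $C$
by
\[
a_j':=a_j+\epsilon\bigl(w+\epsilon z+\eta_j(z-\epsilon w)\bigr),\quad
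w':=w+2\epsilon(z-\epsilon w),\quad z':=z-2\epsilon w,
\]
and, for a bud, $v':=v+\epsilon(w+\epsilon z)$. Keep the $\eta_j$.

For an edge of $C$ put $\xi:=-w$ if it is internal, and $\xi:=z-\eta_jw$
if it is external at $a_j$. In the second case
$\phi(\xi)=(1+\eta_j^2)\phi(z)$, so that $\phi(\xi)<0$ in both cases.
The new vector and tangent of the edge are
\[
U'=U+\lambda(\tau+\epsilon\xi),\qquad
\tau'=\tau+2\epsilon\xi+O(\epsilon^2).
\]
Here $\lambda>0$: it is $\epsilon$ for an external edge, $2\epsilon$ for
$w$, and $\epsilon(\eta_i-\eta_j)$ for $a_i-a_j$. Choose $\phi'$
satisfying (S1) for the new data and tending to $\phi$ as
$\epsilon\to0$. For small $\epsilon$,
\[
\phi(U')=r+\lambda\epsilon\phi(\xi)<r,\qquad
\phi'(U)=r+\lambda\bigl(\epsilon\phi'(\xi)+O(\epsilon^2)\bigr)<r .
\]
So the new contact is distinct from the old one and compatible with it.

The edges of earlier clusters do not change. Those of later clusters
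change slightly, and we adjust their forms; none of them shared its
contact. Thus each old contact is replaced by one nearby contact or by
two compatible ones. By $(*)$ we have a scheme, in which $C$ and all
later clusters are private.
\end{proof}

\subsection{Adding an index}

\begin{lem}\label{lem:grow}
For each complete $k$-scheme and each $\epsilon>0$ there is a complete
$(k+1)$-scheme such that:
\begin{enumerate}
\item the numbers $r_{ij}$ and $c_i$ already defined are unchanged;
\item each new contact is within $\epsilon$ of an old contact;
\item the new permanent part extends the old one, whose vertices and
whose contacts of edges have moved by less than $\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $K:=k+1$.

\smallskip
{\bf Step 1: copies.} Go through the clusters $(a_j)$ other than buds,
from the last to the first. For each extension $a_\infty Y$ or
$Ha_\infty$ supplied by $a_\infty$, add a second copy of
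$\cR(a_\infty Y)$ or $\cS(Ha_\infty)$, including the copies already
inserted in it. This second copy is reserved for a future vertex $a_K$.
Next add a second copy of the enlarged $\cR(b)$ for every bud $b$ now
present, and as many copies of each enlarged $\cR(o_g)$ as Step 3 will
use. A copy has the same positions and data as its original, so we still
have a scheme. By Lemma~\ref{lem:separate} we may suppose that all its
clusters are private. From now on ``old'' refers to this scheme.

\smallskip
{\bf Step 2: new contacts near the directions.} For a small $\theta>0$
set
\[
\eta:=\sqrt\theta,\quad r_{K\infty}:=\theta,\quad c_K:=\cos\theta,\quad
r_{iK}:=r_{i\infty}-\theta(c_i-\eta)\quad(i\leq k).
\]
Let $(g,\phi_g)$ be the contact of a free edge, or the Euclidean contact
of some $g\in D$. We choose, independently of $\theta$, a scalar product
$\langle\cdot,\cdot\rangle_g$ on the plane $\ker\phi_g$.
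\begin{enumerate}
\item[(a)] If $g$ is the direction of a cluster $C$ other than a bud,
then $z\in\ker\phi_g$. Pick $q_C\in\ker\phi_g$, not parallel to $z$, and
so close to $z$ that $\phi(q_C)<0$ for all external edges of $C$. Declare
$z,q_C$ orthonormal.
\item[(b)] Put $q_0:=-\nu_0/\sqrt3-e$ and $q_1:=\nu_1/\sqrt3$. For
$g=h_0$ declare $q_0,e$ orthonormal, and for $g=h_1$ declare $q_1,e$
orthonormal.
\item[(c)] In all other cases take the usual scalar product.
\end{enumerate}
For $q\in\ker\phi_g$ with $\langle q,q\rangle_g=1$ let
\[
u(g,q):=g\cos\theta+q\sin\theta,\qquad t(g,q):=\theta\,u(g,q).
\]
Let $\psi_{g,q}$ be the form with value $\cos\theta$ at $g$ which equals
$\sin\theta\,\langle q,\cdot\rangle_g$ on $\ker\phi_g$. The contacts
$(u(g,q),\psi_{g,q})$ tend to $(g,\phi_g)$ as $\theta\to0$. Together with
$(g,\phi_g)$ they form a convex set, since they are points and tangent
forms of one ellipsoid. Moreover:
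\begin{enumerate}
\item[$(**)$] An edge of type $\{K,\infty\}$ with vector $t(g,q)$, form
$\psi_{g,q}$ and guide $g$ satisfies (S1), provided that its tangent
$\tau$ is a non-zero vector of $\ker\phi_g$ with
$\langle q,\tau\rangle_g=0$.
\end{enumerate}
Every edge of type $\{K,\infty\}$ will be of this kind.

\smallskip
{\bf Step 3: the new pattern.} We make three changes.

(i) To each cluster $C$ other than a bud add the vertex
$a_K:=a_\infty+t(w,q_C)$, with $\eta_K:=\eta$. Insert it as the term of
index $K$ in all the tails which extend $C$. In the copies reserved in
Step 1, let $a_K$ replace $a_\infty$ as the extending vertex. The new
internal edge $a_K-a_\infty$ has tangent $z$, so $(**)$ applies.

(ii) Let $b$ be a bud attached to $H$. Pick a unit vector $q$ of
$\ker\phi_v$ orthogonal to $w$. Attach to $H$ a new cluster $C_b$ of
level $K$, with the single vertex $x:=b-t(v,q)$. Give it the vectors
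$w,z$ of the bud, and the same form on the edge $w$. The bud is now
attached to $Hx$. Its new edge is $b-x=t(v,q)$, with tangent $w$, so
$(**)$ applies.

(iii) Each root, each bud and each $C_b$ is now a tail $Y_0$ of level
$K$, and needs a gadget. The clusters of this gadget have one vertex
each, and we identify them with their positions. Let $g_0$ be the
direction of $Y_0$. If $g_0=\pm e$ put $m:=5$. Otherwise
$e\in\ker\phi_{g_0}$; for a bud or a $C_b$ this is ensured by the guide
$e$. In that case put $m:=6$ and $Y_1:=Y_0+t(g_0,q)$, where
$\langle q,q\rangle_{g_0}=1$ and $\langle q,e\rangle_{g_0}=0$, and give
$Y_1$ the direction $e$. In both cases $Y_{m-5}$ has a direction
$e^*\in\{e,-e\}$. Continue as follows.
\[
\begin{array}{c|l|c}
\text{cluster}&\text{position}&\text{direction}\\ \hline
Y_{m-4}&Y_{m-5}+t(e^*,\nu_0)&h_0\\
Y_{m-3}&Y_{m-4}+t(h_0,q_0)&e\\
Y_{m-2}&Y_{m-3}+t(e,\nu_1)&h_1\\
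Y_{m-1}&Y_{m-2}+t(h_1,q_1)&-e\\
Y_{m}&Y_{m-1}+t(-e,\nu_2)&h_2\\
Z&Y_m+t(h_2,e)=Y_{m-5}+t(e^*,h_2)&\nu_2
\end{array}
\]
The two expressions for $Z$ agree because, by \eqref{eq:vectors},
\[
e^*+h_0+e+h_1-e+h_2=e^*,\qquad \nu_0+q_0+\nu_1+q_1+\nu_2+e=h_2 .
\]
For each external edge $t(g,q)$ of the gadget, the tangent is the
direction $w$ of the new cluster. By inspection $w\in\ker\phi_g$ and
$\langle q,w\rangle_g=0$, so $(**)$ applies. Give the edge $w$ its
Euclidean contact. Put $z:=-\sum_g(g-\langle g,w\rangle w)$, where $g$
runs over the directions of the one or two tails to which the cluster is
attached. Then $\langle w,z\rangle=0$ and $\phi_g(z)=-1$; for $Z$ this
uses $\langle e^*,h_2\rangle=0$.

Each extension supplied by the gadget is a tail $(y_K,y_\infty)$ of level
$k$ with $y_K=y_\infty+t(g,q)$. Its direction $g$ belongs to $D$, or is
the direction of a bud $b$. Take a copy of $\cR(o_g)$ or $\cR(b)$, as
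modified in (i). Translate it so that $y_\infty$ takes the place of $o_g$
or $b$, and insert $y_K$ in all its tails ending with $y_\infty$. We use
a different copy for each extension; the two copies of $\cR(b)$ serve $b$
and $C_b$. The translation does not change the vectors of the edges.

We now have a $K$-pattern whose permanent part extends the given one.

\smallskip
{\bf Step 4: the remaining edges.} The free edges and the edges of type
$\{K,\infty\}$ have received their forms. They satisfy (S1), and also
(S2) for small $\theta$.

Consider an old edge which is not free, with length $r$, tangent $\tau$
and form $\phi$. Let $U$ be its vector in the new pattern. It differs
from the old vector by $O(\theta)$, since an extending vertex may have
been replaced in (i). The edge gives rise to one, two or four new edges,
with vectors
\[
U_{\alpha\beta}:=U+\alpha t'-\beta t\qquad(\alpha,\beta\in\{0,1\})
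\]
and lengths $R_\beta$, where $R_0:=r$.

The value $\alpha=1$ occurs when the edge is external at the vertex
$a_\infty$ of a cluster $C$ other than a bud. It corresponds to replacing
$a_\infty$ by $a_K$, and $t':=t(w,q_C)$.

The value $\beta=1$ occurs when the edge has type $\{i,\infty\}$, with
guide $g$. It corresponds to replacing the term of index $\infty$ by that
of index $K$; for a bud $b$ this gives an edge of $C_b$. Then $t=t(g,q)$
for the $q$ used in Step 3, and $R_1:=r_{iK}$.

Each remaining edge of the new pattern arises exactly once in this way,
and its tangent is $\tau+\alpha\eta z$. Choose forms $\phi_{\alpha\beta}$
tending to $\phi$ as $\theta\to0$, with
\[
\phi_{\alpha\beta}(U_{\alpha\beta})=R_\beta,\qquad
\phi_{\alpha\beta}(\tau+\alpha\eta z)=0,\qquad
\phi_{\alpha\beta}(g)=c_i-2\beta\eta ,
\]
the last condition being imposed only if the old edge has a guide. Then
(S1) and (S2) hold for small $\theta$.

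\smallskip
{\bf Claim.} For small $\theta$ the contacts
$(U_{\alpha\beta}/R_\beta,\phi_{\alpha\beta})$ are distinct and pairwise
compatible.

\smallskip
When $\alpha=1$ occurs we have $\tau=w$. By (a) and (S2), and since
$\theta=o(\eta)$,
\[
\phi_{0\beta}(t')=\theta\sin\theta\,\phi_{0\beta}(q_C)<0,\qquad
\phi_{1\beta}(t')=\theta\bigl(-\eta\,\phi_{1\beta}(z)+O(\theta)\bigr)>0 .
\]
When $\beta=1$ occurs,
\[
\phi_{\alpha\beta}(t)+R_1-R_0=\theta\bigl((1-2\beta)\eta+O(\theta)\bigr),
\]
which is positive for $\beta=0$ and negative for $\beta=1$. Now
\[
\phi_{\alpha\beta}(U_{\alpha'\beta'})-R_{\beta'}
=(\alpha'-\alpha)\,\phi_{\alpha\beta}(t')
-(\beta'-\beta)\bigl(\phi_{\alpha\beta}(t)+R_1-R_0\bigr).
\]
The first term on the right is negative if $\alpha'\neq\alpha$. The
second, taken with its sign, is negative if $\beta'\neq\beta$. This
proves the Claim.

\smallskip
All old clusters were private. Hence each old contact has been replaced
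by a single convex set of nearby contacts: itself, or a set from Step 2,
or a set from the Claim. By $(*)$ the new contacts form a convex set. The
edges of a new gadget cluster have contacts close to different old
contacts. In any other cluster, two edges have contacts close to
different old contacts, or are distinguished by the Claim, or are a free
edge $g$ and an edge $t(g,q)$. So (S3) holds. Conditions 2 and 3 of the
lemma hold if the perturbation in Step 1 and the number $\theta$ are
small enough.
\end{proof}

\subsection{The limit}

\begin{thm}\label{thm:negative}
Let $n\geq3$ and $0<\delta<1$. There are a smooth strictly convex norm on
$\R^n$ with $(1-\delta)|x|\leq\|x\|\leq|x|/(1-\delta)$, a countable set
$P\subseteq\R^n$ and an infinite set $M\subseteq P$ such that every
colouring of $P$ with two colours has a monochromatic copy of $M$.
\end{thm}

\begin{proof}
It is enough to treat $n=3$ and then to take the $\ell_2$-sum with a
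Euclidean space. Choose $J_*$ so that its vectors and their opposites are
$\delta$-dense in the Euclidean unit sphere.

A complete $0$-scheme consists of the five roots and one bud. For the bud
take $w:=h_0$, $v:=\nu_0$ and $z:=-\nu_0$, with Euclidean contacts on its
two edges. Conditions (S1)--(S3) are immediate.

Given the $k$-th scheme, let $J_k$ be its convex set of contacts,
including $J_*$. Choose $\delta_k>0$ such that any two distinct members
of $J_k$ stay compatible when each is moved by at most $\delta_k$. Apply
Lemma~\ref{lem:grow} with
$\epsilon_k:=2^{-k-1}\min_{l\leq k}\delta_l$.

Consider the sequences in $\prod_kJ_k$ whose terms of ranks $k$ and $k+1$
are at distance at most $\epsilon_k$ for all $k$. They form a compact
set, on which the limit is a continuous function. So the set $J$ of their
limits is compact, and it contains $J_*$. Two such sequences which differ
at rank $k$ have compatible limits, because
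$\sum_{l\geq k}\epsilon_l\leq\delta_k$. Thus $J$ is convex. Let
$\|\cdot\|$ be the norm given by Lemma~\ref{lem:norm}. The inclusion
$J_*\subseteq J$ gives the stated comparison with $|x|$.

The union of the permanent parts is an $\omega$-pattern, and the position
of each of its vertices converges. Any two terms $y_i,y_j$ of one of its
heads or tails are joined, from some stage on, by an edge of type
$\{i,j\}$. By Conditions 2 and 3 of Lemma~\ref{lem:grow}, the contacts of
this edge converge to a member of $J$. Hence $\|y_i-y_j\|=r_{ij}$ for the
limit positions, and Lemma~\ref{lem:ramsey} applies.
\end{proof}

A norm on the line is analytic, so Theorems~\ref{thm:positive}
and~\ref{thm:negative} give:

\begin{cor}
For $n\geq1$ the following properties are equivalent:
\begin{enumerate}
\item[(i)] for every strictly convex norm on $\R^n$, every infinite set
is avoidable;
\item[(ii)] for every strictly convex norm on $\R^n$, every infinite set
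is strongly avoidable;
\item[(iii)] $n\leq2$.
\end{enumerate}
\end{cor}

\end{document}
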